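\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Hq}{\mathcal{H}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\fqs}{\mathbb{F}_{q^2}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\divi}{\operatorname{div}}
\newcommand{\lcm}{\operatorname{lcm}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Maximal trinomial function fields]{Maximal trinomial function fields and their embeddings in the Hermitian function field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be a power of a prime $p$. We determine all $\fqs$-maximal function fields of genus at least two that are, over the algebraic closure, tame abelian extensions of a rational function field with three branch places. This gives a maximality criterion for every trinomial curve of genus at least two. For the largest members of the main family in the list, we decide whether they are subfields of the Hermitian function field, with no Galois hypothesis. It follows that the Hermitian curve covers neither the Garcia--Stichtenoth curve $z^7=y^9-y$ nor any generalized Giulietti--Korchm\'aros curve with $q\neq 8$. It also follows that maximal curves not covered by the Hermitian curve exist for every odd $q\geq p^3$.
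\end{abstract}

\maketitle

\section{Introduction}

A function field of genus $g$ over the finite field $\fqs$ has at most $q^2+1+2gq$ rational places, and it is called maximal when this bound is attained. The basic example is the Hermitian function field
$$
\Hq=\fqs(\xi,\eta),\qquad \xi^q+\xi=\eta^{q+1}.
$$
Subfields of maximal function fields are maximal, so $\Hq$ provides many further examples. Two questions have guided much of the work on the subject. One asks which function fields of a given shape are maximal. The other asks which maximal function fields are subfields of $\Hq$.

The first question has been studied most often for curves whose equation has three terms. Such a curve is a quotient of a Fermat curve of some least degree $m$. Maximality criteria are known for Fermat curves \cite{GT}, for Hurwitz curves \cite{AKT}, and for several other families under restrictions on the exponents \cite{TT1,TT2,TT3}; see \cite{DT,GST} for recent cases. For a general trinomial with coefficients in $\mathbb F_q$, Nie \cite{Nie} showed that $m\mid q+1$ is sufficient and that $m\mid q^2-1$ is necessary. The gap remained even for the generalized Hurwitz curves of \cite{AKT}, see \cite[Section 4]{Daw}. The weaker property of supersingularity is better understood: Aoki \cite{Ao1,Ao2} determined the supersingular cyclic quotients of Fermat curves and studied their zeta functions.

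As for the second question, Garcia and Stichtenoth \cite{GS} proved that the curve $z^7=y^9-y$ is maximal for $q=27$ and that its function field is not a \emph{Galois} subfield of $\Hq$. Whether it is a subfield at all was left open. For $q=s^k$ with $k\geq 3$ odd and $n=(q+1)/(s+1)$, this example led to three families of maximal function fields:
\begin{align}
&z^n=y^{s^2}-y; \label{abq}\\
&z^n=y^{s^2}-y,\qquad x^s+x=y^{s+1}; \label{ggs}\\
&z^n=y\,\frac{x^{s^2}-x}{x^{s+1}-1},\qquad x^{s+1}-1=y^{s+1}. \label{bm}
\end{align}
They are due to Abd\'on, Bezerra and Quoos \cite{ABQ}, to Garcia, G\"uneri and Stichtenoth \cite{GGS}, and to Beelen and Montanucci \cite{BM}, respectively. For $k=3$, \eqref{ggs} is the function field of Giulietti and Korchm\'aros \cite{GK}, who proved by comparing genera and numbers of rational places that it is not a subfield of $\Hq$ when $s>2$. The same comparison applies to some of its subfields \cite{TTT}, but it does not settle \eqref{abq} or the case $k\geq5$. There, to our knowledge, only Galois embeddings have been excluded: see \cite{GS,GMZ} for \eqref{abq} with $k=3$, \cite{DM,GMZ} for \eqref{ggs}, and \cite{BM} for \eqref{bm}.

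In this paper we address both questions. In Section \ref{class} we give a necessary and sufficient condition for a trinomial curve of genus at least two to be maximal (Theorem \ref{criterion}), and we list all maximal function fields that are geometrically of this type (Theorem \ref{list}). Apart from two classical series of Galois subfields of $\Hq$ and some hyperelliptic twists, they are given by
\begin{equation}\label{family}
y^m=x^{r-1}(1+\theta x),\qquad m\mid (q+1)\gcd(q-1,r-1),
\end{equation}
where $\theta^{q-1}=-1$ and $r$ is a power of the characteristic with $1<r\leq q$. In Section \ref{embed} we prove that, when $m$ is a proper multiple of $q+1$, the function field \eqref{family} is a subfield of $\Hq$ if and only if $q$ is a power of $r$ (Theorem \ref{main}). From this and its proof we obtain the answer to the second question for all members of \eqref{abq}, \eqref{ggs} and \eqref{bm}.

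\section{Preliminaries}

Throughout, $q$ is a power of a prime $p$, $\kk$ is an algebraic closure of $\mathbb F_p$, and $\theta\in\fqs$ satisfies $\theta^{q-1}=-1$. For a function field $\F$ over a finite field we write $\F'=\kk\F$, and we identify the places of $\F'$ with the points of its nonsingular model. Our general reference is \cite{HKT}.

\subsection{Maximal function fields}

A function field $\F/\fqs$ is maximal exactly when all reciprocal roots of its $L$-polynomial equal $-q$. In that case, if $\Phi$ is the $q^2$-Frobenius map and $R$ is a rational place, then
\begin{equation}\label{fund}
qP+\Phi(P)\sim (q+1)R\qquad\text{for every place $P$ of $\F'$,}
\end{equation}
see \cite{FGT} or \cite[Chapter 10]{HKT}. On the Hermitian curve, the divisor $qP+\Phi(P)$ is cut out by the tangent line at $P$.

The next lemma is known for automorphisms \cite{GSY}. We need it for embeddings.

\begin{lem}\label{rigid}
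Let $\F_1,\F_2$ be maximal over $\fqs$, with $\F_1$ of genus at least two. Then every $\kk$-embedding $\F_1'\to\F_2'$ maps $\F_1$ into $\F_2$.
\end{lem}
\begin{proof}
Let $\phi$ be the corresponding morphism of curves. Push \eqref{fund} forward by $\phi$ and subtract \eqref{fund} for the point $\phi(P)$. This shows that the class of $\phi(\Phi(P))-\Phi(\phi(P))$ does not depend on $P$.

Suppose this class is nonzero, and let $A-B$ and $A_1-B_1$ be two of these divisors with $B_1\neq B$. Then $A+B_1$ and $A_1+B$ are distinct and equivalent. So $\F_1'$ is hyperelliptic and $B_1$ is the conjugate of $A$. This is impossible, since $B_1$ takes infinitely many values. Hence $\phi\circ\Phi=\Phi\circ\phi$, that is, $\phi$ is defined over $\fqs$.
\end{proof}

\subsection{Abelian groups with three short orbits}\label{three}

We call a subgroup $G\leq\aut_{\kk}(\F')$ \emph{triangular} if it is abelian of order prime to $p$, its fixed field is rational, and it has exactly three short orbits. Large abelian groups are of this kind. Counting their short orbits and then passing to a Kummer equation is a standard procedure; for cyclic groups see \cite{IS} and \cite[Section 3]{AQ}.

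\begin{lem}\label{large}
If $\F'$ has genus $g\geq2$, then every abelian group $G\leq\aut_{\kk}(\F')$ with $p\nmid|G|$ and $|G|\geq 2g+8$ is triangular.
\end{lem}
\begin{proof}
Let $m_1\leq\dots\leq m_k$ be the orders of the stabilizers of the short orbits. These stabilizers have generators with product $1$, so $k\neq1$. If the fixed field had positive genus, the Riemann--Hurwitz formula would give $2g-2\geq|G|$. Hence it is rational, $k\geq3$, and any $k-1$ of the stabilizers generate $G$. Moreover
$$
E:=|G|\Big(3-k+\sum_i \frac1{m_i}\Big)=|G|-(2g-2)\geq10,
$$
which forces $k\leq5$. If $k=5$, then $m_1=m_2=m_3=2$ and $E\leq 8m_4(2/m_4-1/2)\leq8$. If $k=4$, then $m_1\leq3$ and
$$
E\leq m_1m_2m_3\Big(\frac1{m_1}+\frac1{m_2}+\frac2{m_3}-1\Big)\leq m_2(3m_1+m_2-m_1m_2)\leq9.
$$
Therefore $k=3$.
\end{proof}

Let $\mathbb A$ be the group of triples $a=(a_0,a_1,a_2)\in(\Q/\Z)^3$ of order prime to $p$ with $a_0+a_1+a_2=0$. Let $G$ be triangular of exponent $m$, and let $R_0,R_1,R_2$ be the branch places of its fixed field. To an eigenvector $z\in\F'$ of $G$ we attach the triple $(v_{R_i}(z^m)/m)_i$. By Kummer theory, this identifies the character group of $G$ with a finite subgroup $\Lambda\leq\mathbb A$, and $\Lambda$ determines $\F'$ up to isomorphism. The order of the three coordinates is irrelevant.

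Let $\gamma_i:\Lambda\to\Q/\Z$ be the $i$-th coordinate, $\Lambda_i$ its kernel and $m_i$ its order. Then $m_i$ is the ramification index over $R_i$, and $m$ is the least common multiple of any two of the $m_i$. If $\Lambda^\circ$ is the set of elements of $\Lambda$ with no zero coordinate, the Riemann--Hurwitz formula reads
\begin{equation}\label{genus}
2g=|\Lambda|+2-|\Lambda_0|-|\Lambda_1|-|\Lambda_2|=|\Lambda^\circ|.
\end{equation}

Now let $Q=p^f$, let $c=(c_0,c_1,c_2)\in(\mathbb F_Q^*)^3$, and let $\Lambda\leq\mathbb A$ be any finite subgroup, of exponent $m$. In the function field of
$$
c_0X_0^m+c_1X_1^m+c_2X_2^m=0,
$$
consider the Laurent monomials $X_0^{i_0}X_1^{i_1}X_2^{i_2}$ of degree zero with $(i_0,i_1,i_2)/m\in\Lambda$. We denote by $\F(\Lambda,c)$ the subfield that they generate over $\mathbb F_Q$. Over $\kk$, it is the Kummer extension of $\kk(X_0^m/X_2^m)$ belonging to $\Lambda$.

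These fields account for all trinomials. Let $c_0M_0+c_1M_1+c_2M_2=0$ be an absolutely irreducible affine plane curve, where $M_i$ is a monomial with exponent vector $\mu_i\in\Z^2$, and put
\begin{equation}\label{lambda}
\Lambda=\{a\in\mathbb A:\ a_0\mu_0+a_1\mu_1+a_2\mu_2=0\text{ in }(\Q/\Z)^2\}.
\end{equation}
If $D=|\det(\mu_0-\mu_2,\mu_1-\mu_2)|$ is prime to $p$, then $|\Lambda|=D$, and the substitution $M_i/M_2=(X_i/X_2)^m$ identifies the function field of the curve with $\F(\Lambda,c)$. If $p\mid D$, that function field is purely inseparable over $\F(\Lambda,c)$, so the two have the same zeta function.

\subsection{Gauss sums}

A positive integer $N$ is \emph{semiprimitive} if $N\mid p^j+1$ for some $j\geq1$. If $N\geq3$ and $j$ is least, then $p$ has order $2j$ modulo $N$, and $N\mid p^i+1$ exactly for the odd multiples $i$ of $j$. In particular, modulo a semiprimitive $N$, a power of $p$ with square $1$ equals $\pm1$.

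Fix a $p$-adic valuation $\ord$ of $\overline{\Q}$ with $\ord(p)=1$, and let $\omega$ be the Teichm\"uller character of $\mathbb F_Q^*$. For $\beta\in\frac1{Q-1}\Z/\Z$ put $\chi_\beta=\omega^{-(Q-1)\beta}$, and let $\langle\beta\rangle\in[0,1)$ be the fractional part. Let $\tau(\chi)$ be the Gauss sum of $\chi\neq1$ with respect to the canonical additive character. We use the following classical facts \cite{BEW}:
\begin{equation}\label{gauss}
\tau(\chi^p)=\tau(\chi),\qquad \tau(\chi)\tau(\chi^{-1})=\chi(-1)Q,\qquad \ord\tau(\chi_\beta)=\sum_{\nu=0}^{f-1}\langle p^\nu\beta\rangle.
\end{equation}
If $Q=q^2$ and $\chi^N=1$, then
\begin{equation}\label{semi}
\tau(\chi)=\begin{cases}\chi(\theta)q&\text{if } N\mid q+1,\\ -q&\text{if $N\geq3$ is semiprimitive and $N\mid q-1$.}\end{cases}
\end{equation}
The first case follows by summing over the cosets of $\mathbb F_q^*$. In the second, let $j$ be least with $N\mid p^j+1$. Then $\fqs$ has even degree over $\mathbb F_{p^{2j}}$, and the Davenport--Hasse theorem reduces the claim to the first case.

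\begin{thm}[Weil \cite{We}; see also \cite{Nie}]\label{weil}
Let $m\mid Q-1$, and define a character of $\Lambda$ by $\kappa(a)=\prod_i\chi_{a_i}(c_i)^{-1}$. The reciprocal roots of the $L$-polynomial of $\F(\Lambda,c)/\mathbb F_Q$ are
$$
\alpha_a=-Q^{-1}\kappa(a)\,\tau(\chi_{a_0})\tau(\chi_{a_1})\tau(\chi_{a_2}),\qquad a\in\Lambda^\circ.
$$
\end{thm}

\section{The classification}\label{class}

We first restrict $\Lambda$ by looking at the valuations of the $\alpha_a$, and then we compute the $\alpha_a$ themselves. Put $B(x)=\langle x\rangle-\frac12$ for $x\notin\Z$, and $B(x)=0$ for $x\in\Z$. The next statement is a known form of the terminal lemma \cite{MS,Ce}; we include a proof.

\begin{lem}\label{terminal}
Let $\Gamma$ be a finite multiset of homomorphisms from a finite abelian group $\Lambda$ to $\Q/\Z$. If $\sum_{\gamma\in\Gamma}B(\gamma(a))=0$ for all $a\in\Lambda$, then $\Gamma=-\Gamma$.
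\end{lem}
\begin{proof}
Put $\varphi(a)=\sum_{\gamma\in\Gamma}\sin 2\pi\gamma(a)$. By the independence of characters, it is enough to show that $\varphi=0$. The Fourier series of $B$ gives $\sum_{k\geq1}\varphi(ka)/k=0$ for all $a$.

Suppose that $\varphi(a)\neq0$, with the order $N$ of $a$ minimal. Then $k\mapsto\varphi(ka)$ is an odd function supported on the units modulo $N$. So it equals $\sum_\psi\lambda_\psi\psi$, where $\psi$ runs over the odd Dirichlet characters modulo $N$. Applying the identity above to $ja$, with $j$ a unit, gives $\sum_\psi\lambda_\psi L(1,\psi)\psi(j)=0$. Since $L(1,\psi)\neq0$, all $\lambda_\psi$ vanish, a contradiction.
\end{proof}

For cyclic $\Lambda$, the following proposition is due to Aoki \cite{Ao1,Ao2}; see also \cite[Theorem 3.1]{Daw}. Lemma \ref{terminal} gives a short proof for all $\Lambda$.

\begin{prop}\label{ss}
Assume that $\F(\Lambda,c)$ is supersingular of positive genus. Then, after a permutation of the coordinates, one of the following holds:
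\begin{itemize}
\item[(I)] $m$ is semiprimitive;
\item[(II)] $\Lambda$ is generated by $(1,-r,r-1)/m$ for a power $r$ of $p$, and $m_2=m/\gcd(m,r-1)$ is semiprimitive.
\end{itemize}
\end{prop}
\begin{proof}
Enlarge $Q=p^f$ so that $m\mid Q-1$. Supersingularity means that $\ord\alpha_a=f/2$ for all $a\in\Lambda^\circ$. By Theorem \ref{weil} and \eqref{gauss}, this says that
$$
\sum_{i=0}^2\sum_{\nu=0}^{f-1}B(p^\nu a_i)=0.
$$
Since $B$ is odd, the same equality holds for $a\notin\Lambda^\circ$. Let $O_i$ be the orbit of $\gamma_i$ under multiplication by $p$. By Lemma \ref{terminal}, the multiset $\{O_0,O_1,O_2\}$ is stable under negation. After relabelling, $O_2=-O_2$, and either $O_1=-O_0$ or $O_i=-O_i$ for all $i$. Note that $O_i=-O_i$ means that $m_i$ is semiprimitive.

If $O_1=-O_0$, then $\gamma_1=-r\gamma_0$ for a power $r$ of $p$, and (II) holds. Otherwise $m_i\mid p^{j_i}+1$ for suitable $j_0,j_1,j_2$. If one $m_i$ equals $2$, then $m$ is the least common multiple of $2$ and a semiprimitive number, with $p$ odd, so (I) holds. If not, then $m_0$ has a divisor $N$ which is $4$ or an odd prime. It divides another $m_i$, say $m_1$. Then $j_0$ and $j_1$ are odd multiples of half the order of $p$ modulo $N$. Hence $j=\lcm(j_0,j_1)$ is an odd multiple of both, and $m=\lcm(m_0,m_1)$ divides $p^j+1$.
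\end{proof}

\begin{lem}\label{char}
Assume that $|\Lambda^\circ|\geq4$, and let $\epsilon$ be a complex character of $\Lambda$. If $\epsilon=1$ on $\Lambda^\circ$, then $\epsilon$ is trivial. If $\epsilon=-1$ on $\Lambda^\circ$, then $m_i=2$ and $\ker\epsilon=\Lambda_i$ for some $i$.
\end{lem}
\begin{proof}
Put $\Sigma=\ker\epsilon$. In the first case, \eqref{genus} shows that the fields belonging to $\Sigma$ and $\Lambda$ have the same genus $g\geq2$. The Riemann--Hurwitz formula then gives $\Sigma=\Lambda$.

In the second case $\epsilon^2$ is trivial by the first case, so $\Sigma$ has index two. Also $\Sigma^\circ$ is empty, whence $|\Sigma|+2=\sum_i|\Sigma_i|$. If $\Sigma=\Sigma_i$ for some $i$, we are done. Otherwise the orders $n_1\geq n_2\geq n_3$ of the $\Sigma_i$ are at most $|\Sigma|/2$, and hence at least $2$. The $\Sigma_i$ meet pairwise trivially, so $n_1n_2\leq|\Sigma|\leq n_1+2n_2-2$. This forces $n_1=2$. Thus $\Sigma$ is the $2$-torsion of $\mathbb A$, and $\Lambda$ is generated by $\Sigma$ and an element of order $4$. Such an element has a coordinate in $\frac12\Z/\Z$, so some $|\Lambda_i|$ equals $4$. Now \eqref{genus} gives $|\Lambda^\circ|\leq2$, a contradiction.
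\end{proof}

Together with \eqref{lambda}, the next theorem decides the maximality of any trinomial curve of genus at least two.

\begin{thm}\label{criterion}
Let $\F=\F(\Lambda,c)$ be defined over $\fqs$, of genus at least two. Then $\F$ is maximal if and only if $m\mid q^2-1$ and, after a permutation of the indices, one of the following holds:
\begin{itemize}
\item[(i)] $m\mid q+1$ and $\kappa$ is trivial;
\item[(ii)] $\Lambda$ is generated by $(1,-r,r-1)/m$ for a power $r$ of $p$, $m\mid(r-1)(q+1)$, and $-c_0^{-1}c_1^{\,r}(\theta/c_2)^{r-1}$ is an $m$-th power in $\fqs$;
\item[(iii)] $m$ is a semiprimitive divisor of $q-1$, $m_2=2$ and $\ker\kappa=\Lambda_2$.
\end{itemize}
\end{thm}
\begin{proof}
Some automorphism of $\F'$ multiplies a monomial of $\F$ by a primitive $m$-th root of unity. If $\F$ is maximal, Lemma \ref{rigid} therefore gives $m\mid q^2-1$, and Proposition \ref{ss} gives (I) or (II). Each of (i)--(iii) also implies (I) or (II). So we assume that $m\mid q^2-1$ and determine, in these two cases, when all $\alpha_a$ equal $-q$.

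In case (I) we have $m\geq3$ and $q\equiv\pm1\pmod m$. By \eqref{semi}, $\alpha_a=-\kappa(a)q$ if $m\mid q+1$, and $\alpha_a=\kappa(a)q$ if $m\mid q-1$. By Lemma \ref{char}, maximality is equivalent to (i) or (iii), respectively.

In case (II) put $\chi=\chi_{a_0}$. As $a$ runs over $\Lambda$, this runs over all characters of order dividing $m$. By \eqref{gauss},
$$
\alpha_a=-\chi\big(-c_0^{-1}c_1^{\,r}c_2^{1-r}\big)\,\tau(\chi^{r-1}),\qquad a\in\Lambda^\circ.
$$
The condition $m\mid(r-1)(q+1)$ is equivalent to $m_2\mid q+1$. If it holds, then $\tau(\chi^{r-1})=\chi(\theta^{r-1})q$, and Lemma \ref{char} shows that maximality is equivalent to (ii). If it fails, then $m_2\geq3$ divides $q-1$ and $\tau(\chi^{r-1})=-q$. Maximality would then force some $m_i$ to equal $2$, again by Lemma \ref{char}. This is impossible, since $m_0=m_1=m\geq m_2$.
\end{proof}

The following criterion was proved in \cite{AKT} when $l=1$ or $D$ is prime.

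\begin{cor}
Assume that $p$ does not divide $D=n^2-nl+l^2$ and that the curve $X^nY^l+Y^nZ^l+Z^nX^l=0$ has genus at least two. Then it is $\fqs$-maximal if and only if $D/\gcd(n,l)$ divides $q+1$.
\end{cor}
\begin{proof}
The group \eqref{lambda} has exponent $m=D/\gcd(n,l)$, the cyclic symmetry gives $m_0=m_1=m_2=m$, and $\kappa$ is trivial. So (iii) cannot occur, (ii) implies $m\mid q+1$, and (i) is equivalent to $m\mid q+1$.
\end{proof}

We now drop all assumptions on the field of definition of the group and of its branch places. Recall that $\Hq$ has a cyclic group of $\fqs$-automorphisms of order $q^2-q+1$, called a Singer group. It fixes three places of $\Hq'$, which $\Phi$ permutes cyclically \cite{CKT}.

\begin{thm}\label{list}
Let $\F/\fqs$ have genus $g\geq2$, and assume that $\F'$ has a triangular group of automorphisms. Then $\F$ is maximal if and only if it is $\fqs$-isomorphic to one of the following.
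\begin{itemize}
\item[(A)] The fixed field of a group of diagonal automorphisms of the Hermitian curve $X_0^{q+1}+X_1^{q+1}+X_2^{q+1}=0$.
\item[(B)] The fixed field in $\Hq$ of a subgroup of a Singer group.
\item[(C)] The field $\C_{r,m}=\fqs(x,y)$ with $y^m=x^{r-1}(1+\theta x)$, where $r$ is a power of $p$ with $1<r\leq q$, and $m\mid(q+1)\gcd(q-1,r-1)$.
\item[(D)] The field $\fqs(x,y)$ given as follows, where $N\geq3$ is a semiprimitive divisor of $q-1$. For odd $p$, $\lambda\in\fqs$ is a nonsquare and
$$
\lambda y^2=1-x^N\qquad\text{or, if $N$ is even,}\qquad \lambda y^2=x(1-x^{N/2}).
$$
For $p=2$, $\lambda\in\fqs$ has absolute trace $1$ and $y^2+y=x^N+\lambda$.
\end{itemize}
In particular, this list contains every maximal function field of genus $g\geq2$ with an abelian automorphism group of order prime to $p$ and at least $2g+8$.
\end{thm}
\begin{proof}
The fields (A) and (B) are maximal because $\Hq$ is. For (C), take $(M_0,M_1,M_2)=(y^m,x^{r-1},x^r)$ and $c=(1,-1,-\theta)$. Then $\Lambda$ is generated by $(1,-r,r-1)/m$, and Theorem \ref{criterion}(ii) holds. For (D), let $j$ be least with $N\mid p^j+1$. The curves obtained by omitting $\lambda$ are covered by the Hermitian curve over $\mathbb F_{p^{2j}}$, and $\fqs$ has even degree over this field. So their reciprocal roots over $\fqs$ all equal $q$, and their quadratic twists are maximal.

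Conversely, let $\F$ be maximal, with triangular group $G$. By Lemma \ref{rigid}, it suffices to show that $\F$ becomes isomorphic over $\kk$ to a field in the list. The same lemma shows that $G$ preserves $\F$. Let $\sigma$ be the automorphism of $\F'/\F$ that raises constants to the power $q^2$. It commutes with $G$, so $\sigma(R_i)=R_{\pi(i)}$ for a permutation $\pi$. If $z$ is an eigenvector of $G$ with triple $a$, then $\sigma(z)$ is an eigenvector with triple $q^2a$. Comparing valuations, we get
\begin{equation}\label{perm}
a_i=q^2a_{\pi(i)}\qquad\text{for all $a\in\Lambda$ and all $i$.}
\end{equation}

Suppose first that $\pi$ is trivial. Then $m\mid q^2-1$, and $\F^G=\fqs(t)$ with branch places $0,1,\infty$. Thus $\F$ is generated by $m$-th roots of elements $\psi(a)t^{ma_0}(1-t)^{ma_1}$, where $\psi:\Lambda\to\fqs^*/(\fqs^*)^m$ is a homomorphism. Since $\psi$ extends to the $m$-torsion of $\mathbb A$, we have $\F\cong\F(\Lambda,c)$ for some $c$, and Theorem \ref{criterion} applies. Case (i) gives (A). Case (ii) gives (C): only $r$ modulo $q^2-1$ matters, and replacing $r$ by $q^2/r$ interchanges two coordinates, so we may take $1<r\leq q$. In case (iii), $p$ is odd and $\Lambda_2$ is generated by $(1,-1,0)/n$ for some $n$. The group $\Lambda$ is generated by $\Lambda_2$ and a triple with $a_2=\frac12$ and $a_0\in\{0,\frac1{2n}\}$. So $\F'$ is given by $y^2=1-x^n$ or $y^2=x(1-x^n)$, which is (D) with $N=n$ or $N=2n$.

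Suppose next that $\pi$ interchanges $0$ and $1$. By \eqref{perm}, $\gamma_1=q^2\gamma_0$, $m_0=m_1=m$ and $q^4\equiv1\pmod m$. We claim that $m$ is semiprimitive. By Proposition \ref{ss}, the only case to check is that $\gamma_1=-r\gamma_0$ for a power $r$ of $p$, and then $q^2\equiv-r\pmod m$ proves the claim. Hence $q^2\equiv\pm1\pmod m$. The minus sign would give $\gamma_2=0$. So $\gamma_0=\gamma_1$, $q\equiv\pm1\pmod m$, and $\F'$ is given by $x^m=t(1-t)$. Over $\kk$, this is of type (A) if $m\mid q+1$, and of type (D) if $m\mid q-1$.

Finally, suppose that $\pi$ is a $3$-cycle. By \eqref{perm}, after relabelling, $\Lambda$ is generated by $(q^4,q^2,1)/m$. So all $m_i$ equal $m$, and $m\mid q^4+q^2+1$. Over $\mathbb F_{q^6}$ the field $\F$ is still maximal and the branch places are rational. Theorem \ref{criterion}, applied with $q^3$ in place of $q$, now gives $m\mid q^3+1$. Therefore $m$ divides
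$$
\gcd(q^3+1,\,q^4+q^2+1)=q^2-q+1.
$$
A Singer group $S$ is triangular, by the Riemann--Hurwitz formula, and it also satisfies \eqref{perm} with a $3$-cycle. Hence the intermediate field of $\Hq/\Hq^S$ of degree $m$ over $\Hq^S$ has the same group $\Lambda$ as $\F$. This is (B).

The last assertion follows from Lemma \ref{large}.
\end{proof}

\section{The embeddings in the Hermitian function field}\label{embed}

Let $\F$ be maximal of genus $g\geq2$, and suppose that $\F'$ has a $\kk$-embedding in $\Hq'$. The separable closure of the image is $\kk(\xi^{p^j},\eta^{p^j})$ for some $j$, and this field is isomorphic to $\Hq'$. So we always assume that $\Hq'/\F'$ is separable. By Lemma \ref{rigid}, $\F\subset\Hq$. We use the following notation.
\begin{itemize}
\item $\delta=[\Hq:\F]$, and $\mathfrak d=(q+1)(q-2)-\delta(2g-2)\geq0$ is the degree of the different.
\item For a point $P$ of the Hermitian curve, $e_P$ is its ramification index over $\F'$, and $\ell_P$ is a linear form defining the tangent line at $P$.
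\item For a ternary form $A$, $v_P(A)$ is its intersection multiplicity with the Hermitian curve at $P$.
\item For a rational place $R$ of $\F$, $T_R=\prod_{P\mid R}\ell_P^{e_P}$. We fix a rational place $P_\infty$ and put $T=T_{P_\infty}$.
\end{itemize}
The method is to represent functions of $\F$ by forms of degree $\delta$. A form of degree at most $q$ that vanishes on the Hermitian curve is zero, so relations of low degree between these functions extend to the plane.

\begin{lem}\label{forms}
Assume that $\delta<q$.
\begin{itemize}
\item[(a)] Every $z\in\mathcal L((q+1)P_\infty)$ equals $A_z/T$ for a unique form $A_z$ of degree $\delta$.
\item[(b)] If $\divi(z)=(q+1)(R-P_\infty)$ in $\F'$, then $R$ is rational and $A_z$ is a scalar multiple of $T_R$.
\item[(c)] Let $A\neq0$ be a form of degree $\delta$. If $\ell_P\mid A$, then $v_P(A)\geq q$. Otherwise $v_P(A)\leq\delta$.
\end{itemize}
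\end{lem}
\begin{proof}
For a rational place $R$, the divisor $\sum_{P\mid R}e_PP$ is stable under $\Phi$. So $T_R$ cuts out $q+1$ times this divisor. Forms of degree $\delta$ cut out a complete linear series on a nonsingular plane curve, and (a) follows.

In (b), the equivalence \eqref{fund} gives $\Phi(R)\sim R$, so $R$ is rational. Then $A_z$ and $T_R$ cut out the same divisor.

For (c), take affine coordinates $(t,\ell_P)$ centred at $P$, so that $v_P(t)=1$ and $v_P(\ell_P)\geq q$. Write $A=A_0(t)+\ell_PA_1$. If $A_0\neq0$, then $v_P(A)=v_P(A_0)\leq\delta$.
\end{proof}

The next lemma follows from Koelman's theorem on the quadrics through a toric surface \cite{Ko}. We give a direct proof.

\begin{lem}\label{lattice}
Let $\Delta$ be a lattice triangle with vertices $(0,0)$, $(L,0)$ and $(j_0,l_0)$, where $L\geq2$ and $l_0\geq1$. Let $\mu\mapsto A_\mu$ be a map from $\Delta\cap\Z^2$ to a multiplicative abelian group such that $A_\mu A_\nu$ depends only on $\mu+\nu$. Then there are $X,Y$ in that group with $A_{(j,l)}=A_{(0,0)}Y^jX^l$ for all $(j,l)\in\Delta\cap\Z^2$.
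\end{lem}
\begin{proof}
The lattice points of $\Delta$ in each row are consecutive, and
$$
A_{(j+1,l)}/A_{(j,l)}=A_{(1,0)}/A_{(0,0)}=:Y.
$$
So we can choose $X$ such that the formula holds for $l\leq1$.

We proceed by induction on $l$. Let $\mu=(j,l)$ with $l\geq2$. For $t\in\{\lfloor l/2\rfloor,\lceil l/2\rceil\}$, put $\mu_t=(\lceil tj/l\rceil,t)$. Then $\mu_t=\frac tl\mu+\lambda\cdot(2,0)$ with $0\leq\lambda\leq\frac{l-1}{2l}$. Since $\frac tl\leq\frac{l+1}{2l}$, the point $\mu_t$ lies in $\Delta$. Moreover $\mu_{\lfloor l/2\rfloor}+\mu_{\lceil l/2\rceil}$ equals $\mu+(0,0)$ or $\mu+(1,0)$. So the formula for $\mu$ follows from the formula in the lower rows.
\end{proof}

Every field of type (C) is contained in one for which $q+1$ divides $m$, and $m=q+1$ gives a field of type (A). So we consider
$$
\F=\C_{r,m},\qquad m=h(q+1),\qquad h\geq2,\qquad h\mid\gcd(q-1,r-1).
$$
Put
$$
\rho=\frac{r-1}{h},\qquad b=\gcd(q+1,\rho),\qquad n=\frac{q+1}{b},\qquad d=hb=\gcd(m,r-1).
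$$
By \eqref{genus}, $2g=m-d$. Let $P_\infty$ be the unique pole of $x$. It is rational, and it is the only pole of $y$, of order $r$. The functions
$$
u=y^nx^{-\rho/b},\qquad w=u^b=y^{q+1}x^{-\rho}
$$
satisfy $u^d=w^h=1+\theta x$. Hence
\begin{equation}\label{model}
\theta^\rho y^{q+1}=w(w^h-1)^\rho.
\end{equation}
The function $1+\theta x$ has a single zero, and $x$ has $d$ zeros of order $n$. So for $\zeta=0$, and for each $d$-th root of unity $\zeta$, there is a place $P_\zeta$ with
\begin{equation}\label{divu}
\divi(u-\zeta)=n(P_\zeta-P_\infty).
\end{equation}
In the next two statements we assume that $r<q$ and that $\F$ is embedded in $\Hq$ as above.

\begin{lem}\label{degree}
We have $2\delta\leq q$ and $\delta<2\rho q/r$.
\end{lem}
\begin{proof}
Since $r\geq h+1$, we have $2\rho q/r\geq2q/(h+1)$. Also $2g-2\geq m-r-1>(h-1)(q+1)$, so $\delta<q/(h-1)$. This proves both claims when $h\geq3$.

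Let $h=2$, so that $p$ is odd and $3\leq r\leq q/3$. It suffices to prove the first claim. Suppose that $2\delta\geq q+1$. Then
\begin{equation}\label{diff}
0\leq\mathfrak d=(q+1)(q-2)-2\delta(q-b)\leq(q+1)(b-2).
\end{equation}
So $b\geq2$. If $b=2$, then $2\delta=q+1$ and the extension is unramified. For $P\mid P_\infty$ we get $v_P(A_y)=q+1-r$. This lies strictly between $\delta$ and $q$, contrary to Lemma \ref{forms}(c).

Hence $b\geq3$. Let $j$ be least with $b\mid p^j+1$. Since $b\mid r-1$, we have $p^{2j}\leq r<q$. As $q$ is an odd power of $p^j$, it follows that $q\geq p^{3j}>(p^j+1)^2\geq b^2$. Thus $n>b$, and \eqref{diff} gives $2\delta<q+b$. In other words,
$$
2(q-\delta)\geq q+1-b=b(n-1).
$$
Let $P$ lie over one of the $2b+2$ places $P_\zeta$, $P_\infty$. Consider the forms attached to $(u-\zeta)^i$ for $0\leq i\leq b$, taking $\zeta=0$ if $P\mid P_\infty$. By \eqref{divu}, their multiplicities at $P$ are $0,ne_P,2ne_P,\dots,(q+1)e_P$. None of these lies strictly between $\delta$ and $q$, so $ne_P\geq q-\delta$. Therefore $2e_P\geq b-b/n$, and since $n>b$ this means $2e_P\geq b$. Each of the $2b+2$ places thus has at most $2\delta/b$ places above it, and
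$$
\mathfrak d\geq(2b+2)\Big(\delta-\frac{2\delta}b\Big)=2\delta\,(b-2)\,\frac{b+1}{b}>(q+1)(b-2).
$$
This contradicts \eqref{diff}.
\end{proof}

\begin{prop}\label{total}
The place $P_\infty$ is totally ramified in $\Hq/\F$, and $\delta=\rho q/r$.
\end{prop}
\begin{proof}
To $(j,l)\in\Z^2$ attach the function $y^jx^{-l}$. Let $\Delta$ be the triangle with vertices $(0,0)$, $(q/r,0)$ and $(q+1,\rho)$. They correspond to $1$, $y^{q/r}$ and $w$, which lie in $\mathcal L((q+1)P_\infty)$. Valuations are linear in $(j,l)$, so the function attached to any $\mu\in\Delta\cap\Z^2$ lies in this space too. Let $A_\mu$ be its form.

Since $2\delta\leq q$, the form $A_\mu A_\nu$ depends only on $\mu+\nu$. By Lemma \ref{lattice}, there are rational functions $X,Y$ on the plane with $A_{(j,l)}=TY^jX^l$.

Let $P\mid P_\infty$, and let $v$ be the order of vanishing along the line $\ell_P=0$. Distinct points have distinct tangents, so $v(T)=e_P$. We have $v_P(A_w)=0$ and $v_P(A_{y^{q/r}})=e_P<q$. Hence $\ell_P$ divides neither of these forms, that is,
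$$
e_P+\frac qr\,v(Y)=0,\qquad e_P+(q+1)v(Y)+\rho\,v(X)=0.
$$
So $\rho$ divides $(q+1-q/r)\,v(Y)$. But $q+1-q/r=1+(r-1)q/r\equiv1\pmod\rho$. Thus $\rho\mid v(Y)$, and $e_P$ is a multiple of $\rho q/r$. Since $\sum_{P\mid P_\infty}e_P=\delta<2\rho q/r$, the result follows.
\end{proof}

We can now decide when $\F$ is a subfield of $\Hq$.

\begin{thm}\label{main}
Let $r$ be a power of $p$ with $1<r\leq q$, let $h\geq2$ divide $\gcd(q-1,r-1)$, and let $\F$ be the $\fqs$-maximal function field defined by
$$
y^{h(q+1)}=x^{r-1}(1+\theta x).
$$
If $q$ is a power of $r$, then $\F$ is $\fqs$-isomorphic to a subfield of $\Hq$. Otherwise, $\F'$ has no $\kk$-embedding in $\Hq'$.
\end{thm}
\begin{proof}
Suppose that $q$ is a power of $r$. After rescaling, $\Hq'=\kk(\xi_1,\eta_1)$ with $\xi_1^q-\xi_1=\theta\eta_1^{q+1}$. The element $Z=\xi_1+\xi_1^r+\xi_1^{r^2}+\dots+\xi_1^{q/r}$ satisfies $Z^r-Z=\theta\eta_1^{q+1}$. So $x=(Z^{r-1}-1)/\theta$ and $y=\eta_1^\rho$ satisfy the equation of $\F$, and Lemma \ref{rigid} applies.

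Conversely, suppose that $r<q$ and that $\F$ is embedded in $\Hq$. By Proposition \ref{total}, a single place lies over $P_\infty$, and it is rational. The automorphism group of $\Hq$ is transitive on rational places, so we may assume that this place is the pole of $\xi$ and $\eta$. Its tangent is the line at infinity. Hence we may take $T=1$ in affine coordinates, and the $A_z$ become polynomials of degree at most $\delta$ in $\xi,\eta$.

Put $U=A_u$. Since $2\delta\leq q$, induction on $i$ gives $A_{u^i}=U^i$ for $0\leq i\leq b$. By \eqref{divu} and Lemma \ref{forms}(b), $U^b$ and $(U-1)^b$ are scalar multiples of $T_{P_0}$ and $T_{P_1}$. So the affine curves $U=0$ and $U=1$ are unions of lines. They are disjoint, so all of these lines are parallel.

The tangent at $(\xi_0,\eta_0)$ is $\xi-\eta_0^q\eta+\xi_0^q=0$. Thus all points over $P_0$ have the same coordinate $\eta_0$, and $U$ is a polynomial in $\xi-\eta_0^q\eta$. As $P_0$ is rational, $\eta_0\in\fqs$. For $\lambda^q+\lambda=\eta_0^{q+1}$, the substitution
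$$
(\xi,\eta)\mapsto(\xi-\eta_0^q\eta+\lambda,\ \eta-\eta_0)
$$
is an automorphism of $\Hq$ fixing the place at infinity. So we may assume that $u$, and hence $w$, lies in $\kk[\xi]$.

By \eqref{model}, $y^{q+1}\in\kk[\xi]$. Kummer theory for $\Hq'/\kk(\xi)$ gives $y=\eta^jS(\xi)$ with $0\leq j\leq q$. Here $S$ is a polynomial, because $\xi^q+\xi$ is squarefree. Comparing pole orders, we get
$$
jq+(q+1)\deg S=r\delta=\rho q.
$$
Hence $j\equiv\rho\pmod{q+1}$, so $j=\rho$ and $S$ is constant. Now \eqref{model} says that $w(w^h-1)^\rho$ is a constant multiple of $(\xi^q+\xi)^\rho$. Therefore $w=Z^\rho$ for some $Z\in\kk[\xi]$, and
$$
Z^r-Z=c\,(\xi^q+\xi),\qquad c\in\kk^*.
$$
In particular, the monomial $\xi$ occurs in $Z$. Let $i$ be largest such that $\xi^{r^i}$ occurs in $Z$. Then $\xi^{r^{i+1}}$ occurs in $Z^r-Z$, and so $q=r^{i+1}$.
\end{proof}

\begin{cor}\label{families}
Let $q=s^k$ with $k\geq3$ odd. The function fields \eqref{abq} and \eqref{bm} are subfields of $\Hq$ if and only if $s=2$. The function field \eqref{ggs} is a subfield of $\Hq$ if and only if $q=8$. In particular, the curve $z^7=y^9-y$ is not covered by the Hermitian curve over $\mathbb F_{27^2}$.
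\end{cor}
\begin{proof}
Let $s\geq3$, $n=(q+1)/(s+1)$ and $m=(s-1)(q+1)$. For the trinomial \eqref{abq}, with monomials $(y^{s^2},y,z^n)$, the group \eqref{lambda} is generated by $(1,-r,r-1)/m$ with $r=s^2$. So this field is isomorphic to $\C_{r,m}$ over $\kk$. Since $k$ is odd, Theorem \ref{main} excludes \eqref{abq}, and with it the larger field \eqref{ggs}.

In \eqref{bm} we have $x^{s^2}-x=y^sz^n$ and $x^s(x^{s^2}-x)=y^s(y^{s^2}-y)$, whence $y^{s^2}-y=x^sz^n$. So $t=x-y$ satisfies
$$
t^{s^2}-t+t^sz^n=0.
$$
With monomials $(t,t^{s^2},t^sz^n)$, the group \eqref{lambda} is generated by $(1,-r,r-1)/m$ with $r=s^{k-1}$. Theorem \ref{main} again applies.

Let $s=2$. Then \eqref{abq} has exponent $q+1$, so it is of type (A). The equations \eqref{bm} become $z^n=xy$ and $x^3-1=y^3$. They are solved by $(x,y,z)=(X^n,Y^n,XY)$ on the Hermitian curve $X^{q+1}-1=Y^{q+1}$. For $q=8$, the field \eqref{ggs} is a subfield of $\Hq$ by \cite{GK}.

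It remains to exclude \eqref{ggs} for $s=2$ and $q\geq32$. Here $2g-2=3(q-2)$, and $x,y,z$ have a single pole $P_\infty$, of orders $q+1$, $2n$ and $8$ \cite{GGS}. An embedding would have $3\delta\leq q+1$. If the inequality is strict, then $A_x^2T+A_xT^2=A_y^3$ holds identically. This gives a nonconstant rational map from the plane to an elliptic curve, which is impossible. If $3\delta=q+1$, the extension is unramified. Then $v_P(A_z)=q-7$ for $P\mid P_\infty$, contrary to Lemma \ref{forms}(c).
\end{proof}

\begin{cor}
Let $q=p^f$. Assume that $p$ is odd and $f\geq3$, or that $p=2$ and $f>4$ is composite. Then some $\fqs$-maximal function field is not a subfield of $\Hq$.
\end{cor}
\begin{proof}
For odd $p$, apply Theorem \ref{main} with $r=q/p$ and $h=2$. For $p=2$, write $q=s^k$ with $s\geq4$ and $k\geq3$, and take $r=q/s$ and $h=s-1$.
\end{proof}

\begin{rem}
Theorem \ref{main} depends on the genus being large enough for quadratic relations to extend to the plane. We have not decided which fields of type {\rm(D)}, or of type {\rm(C)} with $q+1\nmid m$, are subfields of $\Hq$.
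\end{rem}

\end{document}
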